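\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\begin{center}
\Large\bf Deterministic approximation of network reliability on expanders
\end{center}
\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The all-terminal reliability of a graph is the probability that it stays connected when its edges fail independently. The known polynomial-time approximation schemes for general graphs are randomized. In this paper, we give a deterministic fully polynomial-time approximation scheme for every family of bounded-degree expanders and every fixed edge probability in $(0,1)$. It comes from a local expansion of the logarithm of the reliability with exponentially small remainder. We also show that the complex reliability roots of such a family do not accumulate on $(0,1)$, and we obtain precise asymptotics for the number of connected spanning subgraphs with a given number of edges.
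\end{abstract}

\section{Introduction}

The all-terminal reliability of a graph $G=(V,E)$ with edge probabilities $(p_e)_{e\in E}$ is
\begin{equation}\label{rel}
\Rel(G)=\sum_{F\subseteq E:\ (V,F)\text{ connected}}\ \prod_{e\in F}p_e\prod_{e\notin F}(1-p_e).
\end{equation}
It is the probability that the open edges connect all vertices, when each edge $e$ is open independently with probability $p_e$. It is a basic measure of the robustness of a network, see e.g.\ Colbourn \cite{Colbourn}. When all $p_e$ equal $p$, we write $\Rel(G,p)$. Up to an explicit factor, this is the Tutte polynomial $T_G(1,y)$ at $y=1/(1-p)$, and $2^{|E|}\Rel(G,1/2)$ is the number of connected spanning subgraphs.

Let $n=|V|$, and let $e(X,Y)$ be the number of edges between $X$ and $Y$. We fix $\Delta\geq3$, $h\in(0,1]$ and $\alpha\in(0,1/2)$. Our standing assumptions are that $G$ is a simple graph with
\begin{equation}\label{expander}
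\text{maximum degree at most }\Delta,\qquad e(X,V\setminus X)\geq h|X|\quad\text{whenever }|X|\leq n/2,
\end{equation}
and that
\begin{equation}\label{prob}
\alpha\leq p_e\leq1-\alpha\qquad\text{for all }e\in E.
\end{equation}
No relation between $\Delta$, $h$ and $\alpha$ is imposed.

We begin with what is known about computing \eqref{rel}. Exact evaluation is \#P-hard \cite{PB}. Gorodezky and Pak \cite{GP} proposed the cluster-popping sampler. Guo and Jerrum \cite{GJ} bounded its running time, and so obtained a fully polynomial randomized approximation scheme for all graphs. Another one follows from the work of Anari et al.\ \cite{ALOV} on matroids. Recently, Feng et al.\ \cite{FFG} found a randomized scheme for the two-terminal problem. To our knowledge, it is open whether \eqref{rel} has a deterministic fully polynomial-time approximation scheme (FPTAS), and none was known for all fixed $p$ even on random regular graphs.

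The interpolation method of Barvinok \cite{Barvinok} and Patel and Regts \cite{PR} turns a zero-free region into a deterministic algorithm. However, the zeros of reliability polynomials are dense in the disc $|1-p|\leq1$, by Brown and Colbourn \cite{BC} for multigraphs and Buys \cite{Buys} for simple graphs. On expanders, polymer expansions give deterministic algorithms for the low-temperature Potts model \cite{JKP,Carlson}, and for the random-cluster model at all temperatures when the cluster weight is large \cite{HJP}. These expansions converge because some parameter is large. Under \eqref{expander} and \eqref{prob} there is no such parameter, and $p$ may lie far below the percolation threshold.

In this paper, we obtain an FPTAS under \eqref{expander} and \eqref{prob} alone. We attach a fugacity $\lambda$ to the vertices. The resulting generating function has no zeros for $|\lambda|<1$, but the reliability is read off at the boundary point $\lambda=1$, where the function vanishes. We show that, once macroscopic clusters are discarded, the zero-free disc extends beyond $\lambda=1$, uniformly in $n$. We then show that the value at $\lambda=1$ is the reliability, up to an exponentially small relative error.

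Section \ref{MainSection} contains the statements. The expansion and the algorithm are in Section \ref{ExpSection}, and the results on zeros and precise deviations are in Section \ref{DevSection}. Section \ref{NumSection} works out an example, and the proofs are collected in Section \ref{ProofSection}.

\section{Main Results}\label{MainSection}

We first recall the facts about hard-core polymer systems that we need. Given an activity $w(C)$ for each nonempty subset $C$ of a finite set, let
\[
Z(w)=\sum_{\mathcal C}\prod_{C\in\mathcal C}(-w(C)),
\]
where $\mathcal C$ runs over all families of pairwise disjoint nonempty subsets, including the empty family. The following is from Scott and Sokal \cite[Proposition 2.8 and Theorem 2.10]{SS}, and builds on Shearer \cite{Shearer}.

\begin{proposition}\label{SSprop}
(i) All Taylor coefficients of $-\log Z(w)$ at $w=0$ are nonnegative.

(ii) If $w\geq0$ and $Z(tw)>0$ for all $t\in[0,1]$, then $Z(w')\neq0$ for all complex $w'$ with $|w'(C)|\leq w(C)$ for every $C$.
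\end{proposition}

\subsection{Convergent Expansion and Deterministic Approximation}\label{ExpSection}

Define coefficients $a_k$ by
\begin{equation}\label{ak}
-\log\EE\prod_{K}\bigl(1-\lambda^{|K|}\bigr)=\sum_{k\geq1}a_k\lambda^k,
\end{equation}
where $K$ runs over the components of the graph of open edges. The series diverges at $\lambda=1$. Our main theorem says that its partial sums nevertheless approximate $-\log\Rel(G)$, up to an order that is linear in $n$.

\begin{theorem}\label{ExpThm}
Assume \eqref{expander} and \eqref{prob}. There are $c,\eta,A>0$, depending only on $\Delta,h,\alpha$, such that for every integer $1\leq J\leq\eta n$,
\begin{equation}\label{expansion}
0\leq a_J\leq ne^{-cJ},\qquad\Bigl|\log\Rel(G)+\sum_{k=1}^{J}a_k\Bigr|\leq Ane^{-cJ}.
\end{equation}
\end{theorem}

\begin{theorem}\label{AlgThm}
Fix $\Delta,h,\alpha$. There is a deterministic algorithm which, given $G$ and rational $(p_e)$ satisfying \eqref{expander} and \eqref{prob}, and given $\varepsilon\in(0,1)$, computes $\Rel(G)$ within a factor $1\pm\varepsilon$. Its running time is polynomial in the input size and $1/\varepsilon$.
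\end{theorem}

\begin{remark}
Theorem \ref{AlgThm} gives an FPTAS on expanders for the number of connected spanning subgraphs, and for $T_G(1,y)$ at every fixed rational $y>1$. By Bollob\'as \cite{Bollobas}, it applies with high probability to the random $d$-regular graph for every $d\geq3$. The exponent in the running time depends on $\Delta,h,\alpha$, and we have not tried to make it practical. We do not settle the problem for general graphs.
\end{remark}

We now describe the lemmas and propositions behind Theorem \ref{ExpThm}. The following definitions make sense for any finite multigraph with edge probabilities.

Replace each edge $e$ by two opposite arcs, each open independently with probability $p_e$. A \emph{sink} is a nonempty vertex set that is strongly connected by open arcs and is left by no open arc. These are the minimal clusters of \cite{GP,GJ}. Let $\pi(C)$ be the probability that $C$ is a sink. For $\lambda\in\mathbb C^V$, put $\lambda^C=\prod_{u\in C}\lambda_u$. For $U\subseteq V$, let
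\begin{equation}\label{Xi}
\Xi(U;\lambda)=\sum_{\mathcal C}\prod_{C\in\mathcal C}\bigl(-\pi(C)\lambda^C\bigr),
\end{equation}
summed over families of disjoint nonempty subsets of $U$. A scalar $\lambda$ stands for a constant vector. When $\lambda\in[0,1]^V$, we \emph{mark} each vertex $u$ independently with probability $1-\lambda_u$.

The first lemma collects known facts. The passage between arcs and edges goes back to Ball \cite{Ball} and McDiarmid \cite{McD}. For the link between popping algorithms and polynomials such as \eqref{Xi}, see Guo et al.\ \cite{GJL}.

\begin{lemma}\label{BasicLemma}
(i) For $\lambda\in[0,1]^V$, $\Xi(U;\lambda)$ is the probability that $U$ contains no unmarked sink. It is also the probability that every vertex is connected by open edges to $V\setminus U$ or to a marked vertex.

(ii) For $v\in U$,
\begin{equation}\label{deletion}
\Xi(U;\lambda)=\Xi(U\setminus v;\lambda)-\sum_{v\in C\subseteq U}\pi(C)\lambda^C\,\Xi(U\setminus C;\lambda).
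\end{equation}

(iii) $\Xi(U;\lambda)\neq0$ when all $|\lambda_u|<1$. For $U'\subseteq U$, the ratio $\Xi(U';\lambda)/\Xi(U;\lambda)$ has nonnegative Taylor coefficients in $\lambda$.
\end{lemma}

In particular, $\Rel(G)=\Xi(V\setminus r;1)$ for any vertex $r$, and the expectation in \eqref{ak} is $\Xi(V;\lambda)$. The next lemma enlarges the zero-free polydisc in terms of the Dirichlet form
\[
\mathcal E(f)=\sum_{e=uv}p_e\,(f(u)-f(v))^2.
\]
Its proof combines a ground-state change of measure with the observation that a sink remains a sink when its internal arcs are reversed.

\begin{lemma}\label{SpecLemma}
Consider a multigraph with all $p_e<1$, a vertex set $U$ and $\varphi\in\mathbb R^U$. Suppose that $\mathcal E(f)\geq\sum_{u\in U}\varphi_uf(u)^2$ for all real $f$ vanishing outside $U$. Then $\Xi(U;\lambda)\neq0$ whenever $|\lambda_u|<e^{\varphi_u}$ for all $u\in U$.
\end{lemma}

In the three propositions below, we assume \eqref{expander} and \eqref{prob}. Constants depend only on $\Delta,h,\alpha$. In particular, they do not depend on the parameter $s$.

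Fix a vertex $r$, and let $K_r$ be its component in the graph of open edges. Let $\PP_\lambda$ be the law of edges and marks, conditioned on every vertex being connected to $r$ or to a marked vertex. Let $\mathcal N$ be the event that $K_r$ contains no marked vertex. The main probabilistic estimate is the following.

\begin{proposition}\label{TailProp}
There are $c_1,\delta,A_0>0$ such that for all $s\in(0,1/8]$, $\lambda\in[0,e^{-s}]^V$, $r\in V$ and $1\leq k\leq c_1sn$,
\[
\PP_\lambda(\mathcal N,\ |K_r|\geq k)\leq A_0e^{-\delta k}.
\]
\end{proposition}

The bound $e^{-sk}$ is immediate, and the point is that $\delta$ does not vanish with $s$. Proposition \ref{TailProp} is analogous to the tail bounds for finite clusters in supercritical percolation of Hermon and Hutchcroft \cite{HH} and Diskin et al.\ \cite{Diskin}. Our measure is not a product measure, and we use instead an exploration martingale, in the spirit of Morris \cite{Morris}.

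Given $s$, put $k_1=\lfloor c_1sn\rfloor$. Let $\Xi^\circ(U;\lambda)$ be the sum \eqref{Xi} restricted to families whose members have size at most $k_1$.

\begin{proposition}\label{ZeroProp}
There are $\beta\in(0,1/8]$ and $A_1\geq1$ with the following property. For each $s\in(0,\beta]$, all large $n$, all $v\in U\subseteq V$ and all scalars $|\lambda|\leq e^\beta$, we have $\Xi^\circ(U;\lambda)\neq0$ and
\[
\frac12\leq\Bigl|\frac{\Xi^\circ(U\setminus v;\lambda)}{\Xi^\circ(U;\lambda)}\Bigr|\leq A_1.
\]
\end{proposition}

It remains to identify the value at $\lambda=1$.

\begin{proposition}\label{RootProp}
There are $s\in(0,\beta]$ and $c_2>0$ such that, for all large $n$,
\[
\Rel(G)=\Xi^\circ(V;1)\bigl(1+O(e^{-c_2n})\bigr).
\]
\end{proposition}

\subsection{Complex Zeros and Precise Deviations}\label{DevSection}

In this section all edges have the same probability $p$.

\begin{theorem}\label{ZeroThm}
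Fix $\Delta,h,\alpha$. There are $\xi,A>0$ such that every $G$ satisfying \eqref{expander} has $\Rel(G,p)\neq0$ and $|\log\Rel(G,p)|\leq An$ for all complex $p$ within distance $\xi$ of $[\alpha,1-\alpha]$. Here the logarithm is the analytic branch that is real on $[\alpha,1-\alpha]$.
\end{theorem}

Thus the random connected subgraph of an expander has no phase transition in the sense of Lee and Yang. As in the mod-$\phi$ theory of F\'eray et al.\ \cite{FMN}, complex control of a generating function leads to precise deviations. Let $N_m$ be the number of connected spanning subgraphs of $G$ with $m$ edges. For the complete graph, $N_m$ was estimated by Bender et al.\ \cite{BCM}. Let $X_p$ be the number of open edges, conditioned on the open edges connecting $V$.

\begin{theorem}\label{CountThm}
Assume \eqref{expander}, fix $\varepsilon>0$, and let $m$ be an integer with $(1+\varepsilon)n\leq m\leq|E|-\varepsilon n$. There is a unique $p\in(0,1)$ with $\EE X_p=m$. For large $n$, this $p$ is bounded away from $0$ and $1$, the variance $\tau^2$ of $X_p$ is of order $n$, and
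\begin{equation}\label{count}
N_m=\frac{\Rel(G,p)}{p^m(1-p)^{|E|-m}\sqrt{2\pi\tau^2}}\Bigl(1+O\Bigl(\frac1n\Bigr)\Bigr).
\end{equation}
All implied constants depend only on $\Delta,h,\varepsilon$.
\end{theorem}

\begin{remark}
For any $q\in(0,1)$ we have $\PP(X_q=m)=N_mq^m(1-q)^{|E|-m}/\Rel(G,q)$. Hence \eqref{count} and \eqref{expansion} give precise large deviations for $X_q$.
\end{remark}

\section{Numerical Illustrations}\label{NumSection}

We illustrate Theorem \ref{ExpThm} for cubic expanders of girth at least $5$, with $p=1/2$. A connected set $C$ of size $k\leq4$ induces a tree. It is a sink exactly when its $2(k-1)$ internal arcs are open and its $k+2$ outgoing arcs are closed, so $\pi(C)=8^{-k}$. The signed count of the partitions of a tree into connected parts is zero, unless the tree is a single vertex. Hence $\Xi(V;\lambda)$ agrees to order $\lambda^4$ with $I_G(-\lambda/8)$, where $I_G$ is the independence polynomial. Counting independent sets of size at most $4$ gives
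\[
\frac1n\log I_G(z)=z-2z^2+\frac{19}{3}z^3-\frac{49}{2}z^4+O(z^5).
\]
Table \ref{table} lists the resulting approximations to $(2^{|E|}\Rel(G,1/2))^{1/n}$, the growth rate of the number of connected spanning subgraphs. Since $a_k\geq0$, each of them is an upper bound as $n\to\infty$.

\begin{table}[htb]
\centering
\begin{tabular}{|c||c|c|c|}
\hline
$J$ & $a_J/n$ & $\sum_{k\leq J}a_k/n$ & $2^{3/2}\exp(-\sum_{k\leq J}a_k/n)$\\
\hline\hline
1 & $1/8$ & 0.1250 & 2.496\\ \hline
2 & $1/32$ & 0.1563 & 2.419\\ \hline
3 & $19/1536$ & 0.1686 & 2.390\\ \hline
4 & $49/8192$ & 0.1746 & 2.375\\ \hline
\end{tabular}
\caption{The first terms of the expansion for cubic graphs of girth at least $5$, at $p=1/2$.}
\label{table}
\end{table}

\section{Appendix: Proofs}\label{ProofSection}

We use three standard facts.

First, if a polynomial $P$ of degree at most $n$ has no zeros in $|z|<e^\kappa$, then factoring $P$ gives
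\begin{equation}\label{coef}
\bigl|[z^j]\log P(z)\bigr|\leq ne^{-\kappa j}/j,\qquad j\geq1.
\end{equation}

Second, let $f$ be supported on a set of vertices of degree at most $\Delta$, every subset $X$ of which has at least $\kappa|X|$ outgoing edges. Summing over the level sets of $f^2$ and applying the Cauchy--Schwarz inequality gives Cheeger's inequality
\begin{equation}\label{cheeger}
\sum_{e=uv}(f(u)-f(v))^2\geq\frac{\kappa^2}{2\Delta}\sum_uf(u)^2.
\end{equation}

Third, let $g$ be analytic in a disc or ellipse $\Omega$ containing a segment $I$. Suppose that $|g|\leq M_1$ on $I$ and $|g|\leq M_2$ on $\Omega$. The two-constants theorem \cite[Section 4.3]{Ransford} gives
\begin{equation}\label{two}
|g(z)|\leq M_1^{\omega(z)}M_2^{1-\omega(z)},
\end{equation}
where $\omega(z)$ is the harmonic measure of $I$ in $\Omega\setminus I$, seen from $z$.

\subsection{Proofs of the Results in Section \ref{ExpSection}}

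\begin{proof}[Proof of Lemma \ref{BasicLemma}]
Distinct sinks are disjoint, and the event that $C$ is a sink depends only on the arcs with tail in $C$. Expanding the product, we get
\begin{equation}\label{product}
\Xi(U;\lambda)=\EE\prod_{\text{sinks }C\subseteq U}(1-\lambda^C).
\end{equation}
This proves the first claim of (i). There is no unmarked sink in $U$ exactly when every vertex has an open directed path to $V\setminus U$ or to a mark. Explore backwards from these targets, always testing an arc from an unexplored vertex into the explored set. At most one arc of each edge is tested. So this exploration has the same law as the exploration of the undirected graph, and (i) follows.

Part (ii) follows by splitting \eqref{Xi} according to the member of $\mathcal C$ that contains $v$, if there is one.

As in \eqref{product}, $Z(t\pi)=\EE(1-t)^{\#\{\text{sinks in }U\}}>0$ for $t\in[0,1)$. Proposition \ref{SSprop}(ii) then gives the first claim of (iii). Put $\rho(U,v;\lambda)=\Xi(U\setminus v;\lambda)/\Xi(U;\lambda)$. List each set $C\ni v$ as $v_1=v,v_2,\dots,v_{|C|}$, and let $U_i=U\setminus\{v_1,\dots,v_{i-1}\}$. Dividing \eqref{deletion} by $\Xi(U;\lambda)$ gives
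\begin{equation}\label{recursion}
\rho(U,v;\lambda)=1+\sum_{v\in C\subseteq U}\pi(C)\lambda^C\prod_{i=1}^{|C|}\rho(U_i,v_i;\lambda).
\end{equation}
By induction on the degree, all coefficients of all the series $\rho$ are nonnegative. Every ratio in (iii) is a product of such series.
\end{proof}

\begin{proof}[Proof of Lemma \ref{SpecLemma}]
Choose $\epsilon>0$ with $|\lambda_u|\leq e^{\varphi_u-2\epsilon}$ on $U$. For $f$ vanishing outside $U$, let $\mathcal Lf(u)=\sum_{e=uv}p_e(f(u)-f(v))$, $u\in U$. The matrix $\mathcal L-\operatorname{diag}(\varphi)+\epsilon I$ is positive definite and has nonpositive off-diagonal entries, so its inverse has nonnegative entries. Applying the inverse to the all-ones vector gives a function $\psi>0$ on $U$ with $\mathcal L\psi\geq(\varphi-\epsilon)\psi$. We set $\psi=0$ outside $U$.

For $u\in U$, put $x_{uv}=\psi(v)/\psi(u)$. Consider the model in which the arc $u\to v$ of an edge $e$ is open with probability $p_ex_{uv}/(1-p_e+p_ex_{uv})$, and let $\pi'$ denote its sink probabilities. Let $B$ be the set of open arcs with tail in $C\subseteq U$. The new probability of $B$ is the old one multiplied by
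\[
\prod_{(u\to v)\in B}x_{uv}\ \cdot\ \prod_{u\in C}\prod_{e=uv}(1-p_e+p_ex_{uv})^{-1}.
\]
If $B$ makes $C$ a sink, then all arcs of $B$ lie inside $C$. The reversal of $B$ also makes $C$ a sink and has the same old probability, while the first product is replaced by its reciprocal. Using $(y+y^{-1})/2\geq1$, and then $1+y\leq e^y$, we obtain
\[
\pi'(C)\geq\pi(C)\exp\Bigl(\sum_{u\in C}\frac{\mathcal L\psi(u)}{\psi(u)}\Bigr)\geq e^{\epsilon}\,|\pi(C)\lambda^C|.
\]
The arcs of the new model are independent, so $Z(t\pi')>0$ for $t\in[0,1)$, as in the previous proof. Now apply Proposition \ref{SSprop}(ii) with $w=e^{-\epsilon}\pi'$.
\end{proof}

Before proving Proposition \ref{TailProp}, we introduce two tools.

\medskip\noindent\textit{Pruning.}
This is the usual pruning procedure for expanders, see e.g.\ \cite{SW}. For $H\subseteq V$, write $O=V\setminus H$. Call $H$ \emph{pruned} if
\begin{equation}\label{pruned}
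e(X,O\setminus X)\geq h|X|/2\qquad\text{for all }X\subseteq O\text{ with }|X|\leq n/4.
\end{equation}
To prune a set is to add violating sets $X$ to it, one at a time, until it is pruned. Suppose that we start from $H=\emptyset$ and alternately insert vertices and prune. If $N\leq hn/(8\Delta)$ vertices are inserted in total, then
\begin{equation}\label{hull}
|H|\leq2\Delta N/h.
\end{equation}
Indeed, $e(H,V\setminus H)\leq\Delta N+h|H|/2$ at all times. As long as $|H|\leq n/2$, this and \eqref{expander} give \eqref{hull}, and hence $|H|\leq n/4$. A single operation adds at most $n/4$ vertices, so $|H|\leq n/2$ persists.

\medskip\noindent\textit{Exploration.}
We explore $K_r$ in the undirected graph, without revealing any marks. The discovered set is $D$, initially $\{r\}$, and $W=V\setminus D$. An untested edge between $D$ and $W$ is \emph{pending}, and we say that it \emph{ends} at its endpoint in $W$. Each step tests a pending edge and adds its end to $D$ if the edge is open. A \emph{state} $\sigma$ is a record of the tests made so far, and $m(\sigma)$ is its number of pending edges.

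Let $G_\sigma$ be obtained from $G$ by deleting the edges found closed, contracting $D$ to a vertex $*$, and discarding loops. Its vertex set is $W\cup\{*\}$. We write $\pi_\sigma$, $\Xi_\sigma$ and $\Xi^\circ_\sigma$ for the corresponding quantities.

\begin{proof}[Proof of Proposition \ref{TailProp}]
The process $Y(\sigma)=\PP_\lambda(\mathcal N\mid\sigma)$ is a martingale under $\PP_\lambda$. We will explore in rounds, so that each round reduces the expectation of $\sqrt Y$ by a constant factor.

Consider $G_\sigma$ with marks on $W$, and let $S\subseteq W$. Condition on every vertex being connected to $S\cup\{*\}$ or to a mark. Let $R_\sigma(S)$ be the conditional probability that the components meeting $S\cup\{*\}$ contain no mark. Then $Y(\sigma)=\lambda^DR_\sigma(\emptyset)$. If the next tests all find open edges and add exactly $S$ to $D$, then the new value of $Y$ is $\lambda^DR_\sigma(S)$.

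\smallskip\noindent\textit{Step 1: a lower bound.}
By Lemma \ref{BasicLemma}(i),
\begin{equation}\label{star}
\Xi_\sigma(W\cup\{*\};\lambda)=\Xi_\sigma(W;\lambda)\bigl(1-\lambda_*R_\sigma(\emptyset)\bigr)
\end{equation}
for any value of $\lambda_*$. Compare this with \eqref{deletion} at $v=*$, and keep only the term $C=\{*\}$. We get
\begin{equation}\label{lower}
R_\sigma(\emptyset)\geq\pi_\sigma(\{*\})\geq\alpha^{m(\sigma)}.
\end{equation}

\smallskip\noindent\textit{Step 2: $R_\sigma$ is an avoidance function.}
We claim that there is a nonnegative measure $\nu$ on the subsets of $W$ such that
\begin{equation}\label{avoid}
R_\sigma(S)=\nu\{X:X\cap S=\emptyset\}\qquad\text{for all }S\subseteq W.
\end{equation}
Add a vertex $o$ to $G_\sigma$, and join it to each $u\in W$ by an edge that is open exactly when $u$ is marked. Let $\hat\pi$ and $\hat\Xi$ refer to this multigraph. For $C\subseteq W$ we have $\hat\pi(C)=\pi_\sigma(C)\lambda^C$. By Lemma \ref{BasicLemma}(i) and \eqref{deletion},
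\[
R_\sigma(S)=1-\frac{\hat\Xi((W\setminus S)\cup\{o\};1)}{\hat\Xi(W\setminus S;1)}
=\sum_{\substack{o\in C\subseteq W\cup\{o\}\\ C\cap S=\emptyset}}\hat\pi(C)\,\frac{\Xi_\sigma(W\setminus(S\cup C);\lambda)}{\Xi_\sigma(W\setminus S;\lambda)}.
\]
The last ratio is obtained from $\Xi_\sigma(W\setminus C;\lambda)/\Xi_\sigma(W;\lambda)$ by setting $\lambda_u=0$ for $u\in S$. By Lemma \ref{BasicLemma}(iii), the latter is a convergent sum of nonnegative monomials in $\lambda$. Multiply each monomial by $\hat\pi(C)$, and assign this mass to the set $X$ consisting of $C\setminus\{o\}$ and the vertices that occur in the monomial. This defines $\nu$ and proves \eqref{avoid}.

\smallskip\noindent\textit{Step 3: an upper bound.}
Suppose that $D\subseteq H$ with $H$ pruned, and put $c_0=\alpha h^2/(64\Delta)$. We claim that
\begin{equation}\label{upper}
R_\sigma(S)\leq e^{-c_0|S|}\qquad\text{for }S\subseteq O,\ |S|\leq sn.
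\end{equation}
Contract $S$ into $*$, and let $f$ be a function on the resulting multigraph with $f(*)=1$. We show that
\begin{equation}\label{capacity}
\mathcal E(f)+\frac s2\sum_{u\in W\setminus S}f(u)^2\geq c_0|S|.
\end{equation}
If $f>1/2$ at more than $n/8$ vertices of $O\setminus S$, then the second term is at least $sn/64\geq c_0|S|$. Otherwise, regard $f$ as a function on $O$ that equals $1$ on $S$. The support of $(f-1/2)_+$ then has size at most $n/4$. No edge of $G[O]$ has been tested. Thus \eqref{pruned} and \eqref{cheeger}, applied to $(f-1/2)_+$ in $G[O]$, give $\mathcal E(f)\geq\alpha\cdot\frac{h^2}{8\Delta}\cdot\frac{|S|}4$. This proves \eqref{capacity}.

Now apply Lemma \ref{SpecLemma} to the contracted multigraph, with $\varphi_*=c_0|S|$ and $\varphi_u=-s/2$ elsewhere. The analogue of \eqref{star} for this multigraph has a factor $1-\lambda_*R'$, where $R_\sigma(S)=\lambda^SR'$. This factor cannot vanish for $|\lambda_*|<e^{c_0|S|}$, which proves \eqref{upper}.

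\smallskip\noindent\textit{Step 4: a ball with a definite influence.}
Choose an integer $\ell$ such that
\begin{equation}\label{ell}
\frac{c_0}2\Bigl(1+\frac h{2\Delta}\Bigr)^\ell>\log4+\Delta\log\frac1\alpha,
\end{equation}
and put $b=\Delta^{\ell+1}$ and $c_1=1/(\Delta b)$. Suppose that $D\subseteq H$, that $H$ is pruned with $|H|\leq c_1sn$, and that there are pending edges, all of which end in $O$. Let $T$ be the set of their ends. For $u\in T$, let $S_u$ be the ball of radius $\ell$ around $u$ in $G[O]$. Then $|S_u|\leq b$, and the union of these balls has size at most $\Delta|H|b\leq sn$. We claim that
\begin{equation}\label{influence}
R_\sigma(S_u)\leq\tfrac34R_\sigma(\emptyset)\qquad\text{for some }u\in T.
\end{equation}
Suppose not, and let $X$ have law $\nu/R_\sigma(\emptyset)$. By \eqref{avoid}, $X$ meets each ball with probability less than $1/4$. By Markov's inequality, with probability at least $1/2$ it misses at least half of the balls. Hence there is $T'\subseteq T$ with $|T'|\geq|T|/2$ such that $X$ misses $S=\bigcup_{u\in T'}S_u$ with probability at least $2^{-|T|-1}$. Since $m(\sigma)\leq\Delta|T|$, we get from \eqref{lower} that
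\[
R_\sigma(S)\geq4^{-|T|}\alpha^{\Delta|T|}.
\]
On the other hand, applying \eqref{pruned} $\ell$ times gives $|S|\geq(1+h/(2\Delta))^\ell|T|/2$. Together with \eqref{upper}, this contradicts \eqref{ell}.

\smallskip\noindent\textit{Step 5: the rounds.}
In round $0$, prune $\{r\}$ to obtain $H$, and test pending edges ending in $H$ until none is left. If a pending edge remains after round $j-1$, we perform round $j$ in two phases.
\begin{enumerate}
\item[(a)] Choose $u$ as in \eqref{influence}. Test a pending edge ending at $u$, and then the edges of a spanning tree of $S_u$, moving outwards from $u$. Stop at the first closed edge.
\item[(b)] Insert $S_u$ into $H$ and prune. Test pending edges ending in $H$ until none is left.
\end{enumerate}
Let $t$ be the largest integer with $(2\Delta/h)(1+tb)<k$. We may assume $t\geq0$, since bounded $k$ are covered by the choice of $A_0$. By \eqref{hull}, $|H|<k$ during rounds $0,\dots,t$, so Step 4 applies throughout. If the exploration ends during these rounds, then $K_r=D\subseteq H$. Therefore $|K_r|\geq k$ implies that round $t$ is performed.

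The event on which $\PP_\lambda$ is conditioned is increasing. By Harris's inequality, each test finds an open edge with conditional probability at least $\alpha$. Suppose that $Y>0$ at the start of a round, and let $\zeta$ be the factor by which phase (a) multiplies $Y$. Given the past, $\zeta$ has mean $1$, and by \eqref{influence}, $\zeta\leq3/4$ with probability at least $\alpha^b$. Since $2\sqrt\zeta=1+\zeta-(1-\sqrt\zeta)^2$, the conditional mean of $\sqrt\zeta$ is at most
\[
\chi:=1-\tfrac12\alpha^b\bigl(1-\sqrt3/2\bigr)^2<1.
\]
By Jensen's inequality, phase (b) does not increase the conditional mean of $\sqrt Y$. Writing $Y_t$ for the value after round $t$, we conclude that
\[
\PP_\lambda(\mathcal N,\ |K_r|\geq k)\leq\EE_\lambda\bigl[\sqrt{Y_t}\,;\ \text{round $t$ is performed}\bigr]\leq\chi^t.
\]
Finally, $t\geq hk/(2\Delta b)-2$, and neither $b$ nor $\chi$ depends on $s$.
\end{proof}

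\begin{proof}[Proof of Proposition \ref{ZeroProp}]
For scalar $\lambda$, write $\rho(U,v;\lambda)=\sum_k\rho_k(U,v)\lambda^k$. The ratios $\rho^\circ$ formed from $\Xi^\circ$ satisfy \eqref{recursion} with the sum restricted to $|C|\leq k_1$. We construct a bounded supersolution of this restricted recursion at $\lambda=e^\beta$.

\smallskip\noindent\textit{Step 1: coefficients of bounded order.}
Put $\gamma=\alpha h^2/(4\Delta)$ and $B_0=1/(1-e^{-\gamma})$. We claim that
\begin{equation}\label{local}
\rho_k(U,v)\leq B_0e^{-\gamma k}\qquad\text{if }\Delta^{k+1}\leq n/2.
\end{equation}
Only connected sets have $\pi(C)>0$. So, by induction in \eqref{recursion}, $\rho_k(U,v)$ is unchanged if $U$ is intersected with the ball of radius $k$ around $v$. We may therefore assume $|U|\leq n/2$. By \eqref{cheeger} and Lemma \ref{SpecLemma}, $\Xi(U;\lambda)\neq0$ when all $|\lambda_u|<e^{2\gamma}$, and the same holds for subsets of $U$. By \eqref{deletion}, $\Xi(U;\lambda)/\Xi(U\setminus v;\lambda)=1-\lambda_vR$, where $R$ does not depend on $\lambda_v$. Hence $|R|\leq e^{-2\gamma}$ and $\rho(U,v;e^\gamma)\leq B_0$. As the coefficients are nonnegative, \eqref{local} follows.

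\smallskip\noindent\textit{Step 2: large sinks.}
We claim that for $k\leq k_1$,
\begin{equation}\label{large}
\sum_{v\in C\subseteq U,\ |C|=k}\pi(C)e^{-sk}\prod_{i=2}^{k}\rho(U_i,v_i;e^{-s})\leq A_0e^{-\delta k}.
\end{equation}
Let $\lambda=e^{-s}$ on $U$ and $\lambda=0$ elsewhere. Multiplied by $\Xi(V\setminus v;\lambda)$, the left side is the probability that there is exactly one unmarked sink, and that it contains $v$ and has size $k$. On this event, the set $X$ of vertices with no directed path to a mark contains $v$ and has size at least $k$. Moreover, all its vertices reach $v$ within $X$.

By the exploration in the proof of Lemma \ref{BasicLemma}, $X$ has the same law as the set of vertices not connected to a mark in the undirected graph. Given $X$, the arcs inside $X$ are untested. The probability that all of $X$ reaches $v$ then equals the probability that $X$ is connected by open edges. Thus the left side of \eqref{large} is at most $\PP_\lambda(\mathcal N,|K_v|\geq k)$, with $r=v$, and Proposition \ref{TailProp} applies.

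\smallskip\noindent\textit{Step 3: the supersolution.}
Put
\[
B_1=3B_0\sum_{k\geq1}ke^{-\gamma k/2},\qquad A_1=\frac{B_0}{1-e^{-\gamma/2}},\qquad\beta=\min\Bigl\{\frac18,\frac\gamma4,\frac{\delta}{2(2+B_1)}\Bigr\}.
\]
Let $L\geq1$ be a constant to be chosen, and let $n$ be so large that \eqref{local} holds for $k\leq L(L+1)$. Define
\[
\bar\rho(U,v)=\sum_{k=0}^{L}\rho_k(U,v)e^{2\beta k}.
\]
We have $\rho_0=1$ and $\rho_1=\pi(\{v\})\geq\alpha^\Delta$. Also $e^{2\beta k}-e^{-sk}\leq3\beta ke^{2\beta k}$, because $s\leq\beta$. Hence \eqref{local} gives
\begin{equation}\label{bar}
1+\alpha^\Delta\leq\bar\rho(U,v)\leq A_1,\qquad\bar\rho(U,v)\leq\rho(U,v;e^{-s})+B_1\beta\leq e^{B_1\beta}\rho(U,v;e^{-s}).
\end{equation}
By \eqref{large} and \eqref{bar},
\[
\sum_{L<|C|\leq k_1}\pi(C)e^{\beta|C|}\prod_{i}\bar\rho(U_i,v_i)\leq A_1A_0\sum_{k>L}e^{(2+B_1)\beta k-\delta k}\leq A_1A_0\sum_{k>L}e^{-\delta k/2}.
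\]
For $|C|\leq L$, we use $e^{\beta|C|}\leq e^{-\beta}e^{2\beta|C|}$ and compare coefficients with \eqref{recursion}. This gives
\begin{align*}
\sum_{|C|\leq L}\pi(C)e^{\beta|C|}\prod_i\bar\rho(U_i,v_i)&\leq e^{-\beta}\sum_{k=1}^{L(L+1)}\rho_k(U,v)e^{2\beta k}\\
&\leq e^{-\beta}\bigl(\bar\rho(U,v)-1\bigr)+A_1e^{-\gamma L/2}.
\end{align*}
Choose $L$ so that $A_1A_0\sum_{k>L}e^{-\delta k/2}+A_1e^{-\gamma L/2}\leq(1-e^{-\beta})\alpha^\Delta$. Then
\[
1+\sum_{v\in C\subseteq U,\ |C|\leq k_1}\pi(C)e^{\beta|C|}\prod_i\bar\rho(U_i,v_i)\leq\bar\rho(U,v).
\]

Iterate the restricted recursion, starting from the constant $1$. The iterates are polynomials with nonnegative coefficients, and they converge coefficientwise to $\rho^\circ$. By induction, their values at $e^\beta$ are at most $\bar\rho$. So the series $\rho^\circ$ converge for $|\lambda|\leq e^\beta$ and are bounded there by $A_1$. The identity $\Xi^\circ(U\setminus v)=\rho^\circ(U,v)\,\Xi^\circ(U)$ now gives $\Xi^\circ(U)\neq0$, by induction on $|U|$.

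Finally, the recursion shows that $1-1/\rho^\circ$ is a convergent series with nonnegative coefficients. Its value at $e^\beta$ is less than $1$, so $|1/\rho^\circ|\leq2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{RootProp}]
The value of $s$ will be fixed in Step 2. Let $t=\lfloor\eta_1n\rfloor$, where $\eta_1=\eta_1(s)>0$ is so small that, for large $n$,
\begin{equation}\label{tchoice}
\frac{2\Delta t}h\leq\min\Bigl\{\frac{k_1}2,\frac{hn}{8\Delta}\Bigr\},\qquad\delta t\leq\frac{sk_1}2.
\end{equation}
We use an exploration from $r$ that does not depend on $\lambda$. Test pending edges in a fixed order until $|D|=t$ or none is left. If $|D|=t$, prune $D$ to obtain $H$, and test pending edges ending in $H$ until none is left. By \eqref{hull}, $|D|\leq|H|\leq2\Delta t/h$ in this case.

Define $\theta>0$ by $\alpha^{-\theta}=e^{\delta/2}$. We divide the final states into three classes:
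\[
\mathcal S_1:\ |D|<t;\qquad\mathcal S_2:\ |D|\geq t,\ m(\sigma)\leq\theta t;\qquad\mathcal S_3:\ |D|\geq t,\ m(\sigma)>\theta t.
\]
Let $P(\sigma)$ be the unconditioned probability of the final state $\sigma$. We may run the exploration in the directed model, testing arcs that point into $D$. Then every vertex of $D$ reaches $r$, so a sink avoiding $r$ lies in $W$. Given $\sigma$, the arcs with tail in $W$ are distributed as in $G_\sigma$. By \eqref{product} and its analogue for $\Xi^\circ$,
\begin{equation}\label{split}
\Xi(V\setminus r;\lambda)=\sum_\sigma P(\sigma)\,\Xi_\sigma(W;\lambda),\qquad\Xi^\circ(V\setminus r;\lambda)=\sum_\sigma P(\sigma)\,\Xi^\circ_\sigma(W;\lambda).
\end{equation}
For $|\lambda|\leq e^\beta$, define the analytic functions
\begin{gather*}
\mu_\sigma(\lambda)=\frac{P(\sigma)\,\Xi^\circ_\sigma(W;\lambda)}{\Xi^\circ(V\setminus r;\lambda)},\\
g_1(\lambda)=\sum_{\sigma\in\mathcal S_1}\lambda^{|D|}\mu_\sigma(\lambda)-1+\frac{\Xi^\circ(V;\lambda)}{\Xi^\circ(V\setminus r;\lambda)},\qquad
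g_2(\lambda)=\sum_{\sigma\in\mathcal S_2}\lambda^{|D|}\mu_\sigma(\lambda).
\end{gather*}

\smallskip\noindent\textit{Step 1: $g_1$ and $g_2$ are small on $[0,e^{-s}]$.}
Let $0\leq\lambda\leq e^{-s}$, and consider any multigraph with at most $n$ vertices. By Proposition \ref{SSprop}(i), $\log\Xi^\circ-\log\Xi$ is the sum of those nonnegative terms of $-\log\Xi$ that involve a set of size greater than $k_1$. By \eqref{coef} with $\kappa=0$, and by \eqref{tchoice},
\[
0\leq\log\Xi^\circ-\log\Xi\leq n\sum_{j>k_1}e^{-sj}\leq e^{-\delta t}
\]
for large $n$. Consequently, by Lemma \ref{BasicLemma}(i),
\[
\mu_\sigma(\lambda)=\PP_\lambda(\sigma)\bigl(1+O(e^{-\delta t})\bigr),\qquad\frac{\Xi^\circ(V;\lambda)}{\Xi^\circ(V\setminus r;\lambda)}=1-\PP_\lambda(\mathcal N)+O(e^{-\delta t}).
\]
On $\mathcal S_1$ we have $D=K_r$, so $\sum_{\mathcal S_1}\lambda^{|D|}\PP_\lambda(\sigma)=\PP_\lambda(\mathcal N,|K_r|<t)$. On $\mathcal S_2$, \eqref{lower} gives $\lambda^{|D|}\leq e^{\delta t/2}Y(\sigma)$, so
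\[
\sum_{\sigma\in\mathcal S_2}\lambda^{|D|}\PP_\lambda(\sigma)\leq e^{\delta t/2}\,\PP_\lambda(\mathcal N,\ |K_r|\geq t).
\]
Proposition \ref{TailProp} now shows that $g_1$ and $g_2$ are $O(e^{-\delta t/2})$ on $[0,e^{-s}]$.

\smallskip\noindent\textit{Step 2: $g_1$ and $g_2$ are small at $1$.}
Given $\sigma$, let $F$ be the set of arcs from $W$ to $D$ that were found closed, so that $|F|\leq\Delta|D|$. Expand the indicator that all arcs of $F$ are closed by inclusion--exclusion. A vertex with an open arc into $D$ belongs to no sink in $W$. We obtain
\[
\Xi^\circ_\sigma(W;\lambda)\prod_{e\in F}(1-p_e)=\sum_{B\subseteq F}\ \prod_{e\in B}(-p_e)\ \Xi^\circ\bigl(W\setminus\operatorname{tails}(B);\lambda\bigr).
\]
The right side refers to the original graph $G$. By Proposition \ref{ZeroProp},
\[
|\mu_\sigma(\lambda)|\leq P(\sigma)\,(2/\alpha)^{|F|}A_1^{|D|+|F|},\qquad|\lambda|\leq e^\beta.
\]
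Hence $|g_1|,|g_2|\leq e^{A_2t}$ on this disc, where $A_2$ does not depend on $s$.

Let $\omega$ be the harmonic measure of the slit $[0,e^{-s}]$ in the disc $|\lambda|<e^\beta$, seen from $1$. By the Beurling estimate \cite[Section 4.5]{Ransford}, $1-\omega=O(\sqrt{s/\beta})$. Fix $s\leq\beta$ so small that $\omega\geq3/4$ and $(1-\omega)A_2\leq\delta/8$. Then \eqref{two} gives
\begin{equation}\label{gsmall}
|g_1(1)|+|g_2(1)|=O(e^{-\delta t/4}).
\end{equation}

\smallskip\noindent\textit{Step 3: large sinks are negligible on $\mathcal S_3$.}
Let $\sigma\in\mathcal S_3$. All its pending edges end in $O=V\setminus H$. For $X\subseteq O$, let $\partial(X)$ be $e(X,O\setminus X)$ plus the number of pending edges ending in $X$. There are three cases.
\begin{itemize}
\item If $|X|\leq n/4$, then $\partial(X)\geq h|X|/2$ by \eqref{pruned}.
\item If $y=|O\setminus X|\leq n/4$, then $\partial(X)\geq hy/2+(m(\sigma)-\Delta y)_+\geq h\theta t/(2\Delta)$.
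\item Otherwise, \eqref{expander} and \eqref{tchoice} give $\partial(X)\geq hn/4-\Delta|H|\geq hn/8$.
\end{itemize}
Since $t$ is of order $n$, the ratio $\partial(X)/|X|$ is bounded below by a positive constant. Apply \eqref{cheeger} in the subgraph of $G_\sigma$ induced by $O\cup\{*\}$. We find a constant $\kappa>0$ such that, in $G_\sigma$, $\mathcal E(f)\geq\kappa\sum_{u\in O}f(u)^2$ whenever $f(*)=0$.

Fix $z\in(0,1)$, and give fugacity $z$ to the vertices of $W\setminus O$ and fugacity $z\zeta$ to those of $O$. By Lemma \ref{SpecLemma}, $\Xi_\sigma(W;\cdot)$ is then a polynomial in $\zeta$ without zeros in $|\zeta|\leq e^\kappa$. A set of size greater than $k_1$ has at least $k_1/2$ vertices in $O$, by \eqref{tchoice}. As in Step 1, Proposition \ref{SSprop}(i) and \eqref{coef} give
\[
0\leq\log\Xi^\circ_\sigma(W;z)-\log\Xi_\sigma(W;z)\leq n\sum_{j\geq k_1/2}e^{-\kappa j}.
\]
Letting $z\uparrow1$, we obtain a constant $c_3>0$ such that, for large $n$,
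\begin{equation}\label{third}
(1-e^{-c_3n})\,\Xi^\circ_\sigma(W;1)\leq\Xi_\sigma(W;1)\leq\Xi^\circ_\sigma(W;1),\qquad\sigma\in\mathcal S_3.
\end{equation}

\smallskip\noindent\textit{Step 4: conclusion.}
By \eqref{split}, $\Rel(G)=\sum_\sigma P(\sigma)\Xi_\sigma(W;1)$. The states in $\mathcal S_1$ contribute zero, since there $K_r\neq V$. We always have $0\leq\Xi_\sigma(W;1)\leq\Xi^\circ_\sigma(W;1)$, so the states in $\mathcal S_2$ contribute at most $g_2(1)\,\Xi^\circ(V\setminus r;1)$. Moreover, the second identity in \eqref{split} gives
\[
\sum_{\sigma\in\mathcal S_3}P(\sigma)\,\Xi^\circ_\sigma(W;1)=\Xi^\circ(V;1)-\bigl(g_1(1)+g_2(1)\bigr)\,\Xi^\circ(V\setminus r;1).
\]
By Proposition \ref{ZeroProp}, $0<\Xi^\circ(V\setminus r;1)\leq A_1\Xi^\circ(V;1)$. The result follows from \eqref{gsmall} and \eqref{third}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ExpThm}]
Take $s$ from Proposition \ref{RootProp}. Choose $\eta\leq c_1s$ so small that $\eta n\geq1$ forces $n$ to be large enough for Propositions \ref{ZeroProp} and \ref{RootProp}. Write $-\log\Xi^\circ(V;\lambda)=\sum_ka_k^\circ\lambda^k$. By Proposition \ref{SSprop}(i), Proposition \ref{ZeroProp} and \eqref{coef},
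\[
0\leq a_k^\circ\leq ne^{-\beta k}\qquad\text{for all }k\geq1.
\]
The polynomials $\Xi(V;\lambda)$ and $\Xi^\circ(V;\lambda)$ agree up to degree $k_1$, so $a_k=a_k^\circ$ for $k\leq k_1$. By Proposition \ref{RootProp}, $\log\Rel(G)=-\sum_{k\geq1}a_k^\circ+O(e^{-c_2n})$. This gives \eqref{expansion} with $c=\min\{\beta,c_2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AlgThm}]
Choose $J=O(\log(n/\varepsilon))$ with $Ane^{-cJ}\leq\varepsilon/4$. If $J>\eta n$, then $2^{|E|}$ is polynomial in $n/\varepsilon$, and we evaluate \eqref{rel} directly. Otherwise, by Theorem \ref{ExpThm}, it suffices to compute $a_1,\dots,a_J$. We follow the approach of Patel and Regts \cite{PR}.

For $S\subseteq V$, let $b_k(S)$ be the sum of the coefficients of those monomials of degree $k$ in the multivariate series $-\log\Xi(V;\lambda)$ whose set of variables is exactly $S$. Then $a_k=\sum_Sb_k(S)$. By M\"obius inversion, with scalar $\lambda$,
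\[
b_k(S)=-\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\,[\lambda^k]\log\Xi(S';\lambda).
\]
Clearly $b_k(S)=0$ if $|S|>k$. Also $b_k(S)=0$ if $G[S]$ is disconnected, because $\Xi(S;\lambda)$ factors over the components of $G[S]$.

In a graph of bounded degree, there are $ne^{O(J)}$ connected sets of size at most $J$, and they can be listed in time $\operatorname{poly}(n)e^{O(J)}$ \cite{PR}. For $|S'|\leq J$, the polynomial $\Xi(S';\lambda)$ is computed from \eqref{product} by running through the at most $2^{\Delta J}$ configurations of the arcs with tail in $S'$. All numbers that occur are rationals of polynomial bit length. Since $e^{O(J)}$ is polynomial in $n/\varepsilon$, the theorem follows.
\end{proof}

\subsection{Proofs of the Results in Section \ref{DevSection}}

\begin{proof}[Proof of Theorem \ref{ZeroThm}]
Let $I=[\alpha,1-\alpha]$. It suffices to treat large $n$, since there are finitely many other graphs and their reliability is positive on $I$.

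Each $\pi(C)$ is a polynomial in $p$ of degree at most $\Delta|C|$. So $a_k=a_k(p)$ is a polynomial of degree at most $\Delta k$. By Theorem \ref{ExpThm}, $|a_k|\leq ne^{-ck}$ on $I$ for $k\leq\eta n$. Bernstein's inequality states that a polynomial of degree $d$ bounded by $M$ on $I$ is bounded by $M\varrho^d$ inside the Bernstein ellipse of parameter $\varrho>1$ around $I$. Take $\varrho=e^{c/(2\Delta)}$. Inside this ellipse,
\[
\Phi(p):=\sum_{k\leq\eta n}a_k(p)=O(n).
\]
Also $|\Rel(G,p)|\leq(|p|+|1-p|)^{|E|}$. So the function $g(p)=\Rel(G,p)e^{\Phi(p)}-1$ is bounded by $e^{O(n)}$ inside the ellipse. By \eqref{expansion}, it is bounded by $e^{-c'n}$ on $I$, for some $c'>0$.

The harmonic measure of $I$ tends to $1$ uniformly as $p$ approaches $I$. Hence \eqref{two} gives $|g|\leq e^{-c'n/2}$ within a fixed distance $\xi$ of $I$. There $\Rel(G,p)\neq0$, and $\log\Rel(G,p)=-\Phi(p)+\log(1+g(p))=O(n)$.
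\end{proof}

\begin{proof}[Proof of Theorem \ref{CountThm}]
The laws of $X_p$ form an exponential family, so $\EE X_p$ increases strictly from $n-1$ to $|E|$. This gives existence and uniqueness of $p$.

By Harris's inequality, $m\geq p|E|$, so $1-p\geq2\varepsilon/\Delta$. Put $x=p/(1-p)$, and suppose that $x\leq2^{-(\Delta+2)/\varepsilon}$. Comparing with the weight of a single spanning tree, we get
\[
\PP(X_p\geq n-1+\varepsilon n/2)\leq2^{|E|}x^{\varepsilon n/2}\leq2^{-n}.
\]
For large $n$, this contradicts $\EE X_p\geq(1+\varepsilon)n$. So $p$ is bounded away from $0$ and $1$.

Let $p_z=pe^z/(1-p+pe^z)$. The cumulant generating function of $X_p$ is
\[
\Lambda(z)=\log\Rel(G,p_z)-\log\Rel(G,p)+|E|\log(1-p+pe^z).
\]
By Theorem \ref{ZeroThm}, it is analytic and $O(n)$ in a fixed disc around $0$. In particular, $\tau^2=O(n)$ and $\Lambda(z)=mz+O(n|z|^2)$. Below, $c$ denotes positive constants. Chernoff's bound gives $\PP(X_p\leq m-\varepsilon n/2)\leq e^{-cn}$.

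To control the characteristic function away from $0$, we use Tutte's activities \cite{Tutte}. Order the edges, and let $T$ be the minimal spanning tree of the random connected subgraph. Call an edge outside $T$ active if it is the largest edge of the cycle that it forms with $T$, and let $M$ be the number of active edges. The connected subgraphs with minimal spanning tree $T$ are exactly the unions of $T$ with a set of active edges. So, given $T$, the variable $X_p-n+1$ is binomial with parameters $M$ and $p$.

Since $M\geq X_p-n+1$, we have $M\geq\varepsilon n/2$ with probability at least $1-e^{-cn}$. It follows that $\tau^2\geq p(1-p)\EE M\geq cn$, and that
\begin{equation}\label{char}
|\EE e^{iyX_p}|\leq\EE|1-p+pe^{iy}|^M\leq e^{-cny^2}+e^{-cn},\qquad|y|\leq\pi.
\end{equation}
By Fourier inversion,
\[
\PP(X_p=m)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-imy}\,\EE e^{iyX_p}\,dy.
\]
By \eqref{char}, the range $|y|>n^{-2/5}$ contributes $O(e^{-cn^{1/5}})$. In the remaining range, the integrand equals
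\[
e^{-\tau^2y^2/2}\Bigl(1-\frac i6\Lambda'''(0)y^3+O(ny^4+n^2y^6)\Bigr).
\]
The cubic term integrates to zero, so $\PP(X_p=m)=(2\pi\tau^2)^{-1/2}(1+O(1/n))$. Since $\PP(X_p=m)=N_mp^m(1-p)^{|E|-m}/\Rel(G,p)$, this is \eqref{count}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALOV} Anari, N., Liu, K., Oveis Gharan, S. and Vinzant, C. (2024). Log-concave polynomials II: High-dimensional walks and an FPRAS for counting bases of a matroid. \textit{Ann. of Math.} \textbf{199}.

\bibitem{Ball} Ball, M. O. (1980). Complexity of network reliability computations. \textit{Networks} \textbf{10}.

\bibitem{Barvinok} Barvinok, A. (2016). \textit{Combinatorics and Complexity of Partition Functions}. Springer.

\bibitem{BCM} Bender, E. A., Canfield, E. R. and McKay, B. D. (1990). The asymptotic number of labeled connected graphs with a given number of vertices and edges. \textit{Random Structures Algorithms} \textbf{1}.

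\bibitem{Bollobas} Bollob\'as, B. (1988). The isoperimetric number of random regular graphs. \textit{European J. Combin.} \textbf{9}.

\bibitem{BC} Brown, J. I. and Colbourn, C. J. (1992). Roots of the reliability polynomial. \textit{SIAM J. Discrete Math.} \textbf{5}.

\bibitem{Buys} Buys, P. (2026). Density of reliability roots of simple graphs in the unit disk. arXiv:2604.07541.

\bibitem{Carlson} Carlson, C., Davies, E., Fraiman, N., Kolla, A., Potukuchi, A. and Yap, C. (2022). Algorithms for the ferromagnetic Potts model on expanders. arXiv:2204.01923.

\bibitem{Colbourn} Colbourn, C. J. (1987). \textit{The Combinatorics of Network Reliability}. Oxford University Press.

\bibitem{Diskin} Diskin, S., Easo, P., Radhakrishnan, R. R., Sudakov, B. and Tassion, V. (2026). Supercritical sharpness of percolation. arXiv:2603.03257.

\bibitem{FFG} Feng, W., Fu, Y. and Guo, H. (2026). Approximating two-terminal network reliability. arXiv:2608.02523.

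\bibitem{FMN} F\'eray, V., M\'eliot, P.-L. and Nikeghbali, A. (2016). \textit{Mod-$\phi$ Convergence: Normality Zones and Precise Deviations}. Springer.

\bibitem{GP} Gorodezky, I. and Pak, I. (2014). Generalized loop-erased random walks and approximate reachability. \textit{Random Structures Algorithms} \textbf{44}.

\bibitem{GJ} Guo, H. and Jerrum, M. (2019). A polynomial-time approximation algorithm for all-terminal network reliability. \textit{SIAM J. Comput.} \textbf{48}.

\bibitem{GJL} Guo, H., Jerrum, M. and Liu, J. (2019). Uniform sampling through the Lov\'asz local lemma. \textit{J. ACM} \textbf{66}.

\bibitem{HJP} Helmuth, T., Jenssen, M. and Perkins, W. (2023). Finite-size scaling, phase coexistence, and algorithms for the random cluster model on random graphs. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{59}.

\bibitem{HH} Hermon, J. and Hutchcroft, T. (2021). Supercritical percolation on nonamenable graphs: isoperimetry, analyticity, and exponential decay of the cluster size distribution. \textit{Invent. Math.} \textbf{224}.

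\bibitem{JKP} Jenssen, M., Keevash, P. and Perkins, W. (2020). Algorithms for \#BIS-hard problems on expander graphs. \textit{SIAM J. Comput.} \textbf{49}.

\bibitem{McD} McDiarmid, C. (1981). General percolation and random graphs. \textit{Adv. in Appl. Probab.} \textbf{13}.

\bibitem{Morris} Morris, B. (2003). The components of the wired spanning forest are recurrent. \textit{Probab. Theory Related Fields} \textbf{125}.

\bibitem{PR} Patel, V. and Regts, G. (2017). Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials. \textit{SIAM J. Comput.} \textbf{46}.

\bibitem{PB} Provan, J. S. and Ball, M. O. (1983). The complexity of counting cuts and of computing the probability that a graph is connected. \textit{SIAM J. Comput.} \textbf{12}.

\bibitem{Ransford} Ransford, T. (1995). \textit{Potential Theory in the Complex Plane}. Cambridge University Press.

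\bibitem{SW} Saranurak, T. and Wang, D. (2019). Expander decomposition and pruning: faster, stronger, and simpler. \textit{Proc. 30th ACM--SIAM Symposium on Discrete Algorithms}.

\bibitem{SS} Scott, A. D. and Sokal, A. D. (2005). The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma. \textit{J. Stat. Phys.} \textbf{118}.

\bibitem{Shearer} Shearer, J. B. (1985). On a problem of Spencer. \textit{Combinatorica} \textbf{5}.

\bibitem{Tutte} Tutte, W. T. (1954). A contribution to the theory of chromatic polynomials. \textit{Canad. J. Math.} \textbf{6}.

\end{thebibliography}

\end{document}
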